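\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{example}[proposition]{Example}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\MM{\mathbb{M}}
\def\D{\mathbb{D}}
\def\e{{\rm e}}
\def\E{{\mathsf E}}
\def\M{{\mathsf M}}
\def\N{{\mathsf N}}
\def\X{{\mathsf X}}
\def\K{{\mathcal K}}
\def\dd{{\mathfrak d}}
\def\eps{\varepsilon}
\def\l{\langle}
\def\r{\rangle}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Nonlinear viscoelasticity with weakly singular kernels]
{Global weak solutions in nonlinear viscoelasticity\\ with weakly singular kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
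We consider, in any space dimension, the quasilinear hyperbolic system
$$\partial_{tt}u-\dv\Big[W'(\nabla u(t))+\int_0^\infty m(s)P(\nabla u(t),\nabla u(t-s))ds\Big]=f,$$
with a summable kernel $m$, a uniformly monotone instantaneous response and a dissipative memory.
We prove the existence of global weak solutions for data of arbitrary size, without asking the memory
response to be linear, or proportional to the instantaneous one.
For a class of laws including the Lipschitz ones, it is enough that
$$\lim_{s\to0}m(s)=\infty,$$
no matter how slowly. Memory responses of full polynomial growth are covered for all
singularities of power type. If the dissipation is coercive, we also obtain an entropy inequality and,
for solids with an exponentially bounded kernel, the exponential decay of the energy.
\end{abstract}

\maketitle

\section{Preamble: Nonlinear Elastodynamics}

\noindent
Let $\Omega\subset\R^d$ be a bounded Lipschitz domain. The displacement
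$u:\Omega\times[0,\infty)\to\R^N$ of an elastic body of unit density obeys the system
\begin{equation}
\label{ELA}
\partial_{tt}u-\dv\varphi(\nabla u)=f,
\end{equation}
where the stress $\varphi$ is the gradient of a stored energy, and $f$ is a body force.

\smallskip
Smooth solutions to \eqref{ELA} break down in general, so that a global theory must deal with weak ones.
Approximate solutions of bounded energy are easy to construct. The difficulty is that their gradients
may oscillate, which prevents the passage to the limit in $\varphi(\nabla u)$, even for a uniformly convex
stored energy (see \cite{BALL} for a discussion). The classical results are the following.
\begin{itemize}
\item[$\bullet$] If $d=N=1$, compensated compactness rules out oscillations for suitable $\varphi$ \cite{DIP}.
\smallskip
\item[$\bullet$] In higher dimension, the natural approximations lead to measure-valued solutions \cite{DST}.
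\smallskip
\item[$\bullet$] If the viscosity $-\Delta\partial_tu$ is added, weak solutions exist in any dimension \cite{FD},
but the system is no longer hyperbolic.
\end{itemize}
It is then natural to look for a dissipation strong enough to suppress oscillations,
and weak enough to preserve the finite speed of propagation.

\section{Introduction}

\noindent
In a viscoelastic material of single-integral type, \eqref{ELA} is replaced by
\begin{equation}
\label{VIS}
\partial_{tt}u(t)-\dv\Big[W'(\nabla u(t))+\int_0^\infty m(s)P(\nabla u(t),\nabla u(t-s))ds\Big]=f(t),
\end{equation}
where $W$ is the equilibrium energy and $m\geq0$ is the memory kernel (see \cite{RHN}).
Writing $F=\nabla u$, the two most studied forms of the stress in square brackets are the separable law
\begin{equation}
\label{SEP}
\varphi(F(t))-\int_0^\infty m(s)\psi(F(t-s))ds,
\end{equation}
and the law of shearing motions of K-BKZ fluids
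\begin{equation}
\label{BKZ}
\int_0^\infty m(s)\,{\mathsf h}(F(t)-F(t-s))ds.
\end{equation}
We deal with summable kernels. The instantaneous elastic moduli are then finite, and \eqref{VIS} is hyperbolic.
A summable kernel which is unbounded about zero is called \emph{weakly singular}. For instance, the
kernel of the Doi-Edwards theory of polymer melts behaves like $s^{-1/2}$.

In one dimension, small smooth data produce global smooth solutions, both for regular \cite{DN} and for
weakly singular kernels \cite{HR}. For regular kernels, large solutions can develop singularities \cite{DAF}.
The existence of global weak solutions for large data has been studied since the seventies, and
the known results rely on a special structure of the stress.

A first group of papers concerns \eqref{SEP} with $\psi=\varphi$, where the equation contains a single nonlinear operator.
This case is covered by the abstract theorems of Londen \cite{LON} and Gripenberg \cite{GRI} for singular kernels,
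and by Nohel, Rogers and Tzavaras \cite{NRT} for regular kernels in one dimension.
A second group concerns a \emph{linear} memory response. Here, Milota, Ne\v cas and \v Sver\'ak \cite{MNS} and
Bellout, Bloom and Ne\v cas \cite{BBN} found weak solutions in several dimensions, for particular classes
of singular kernels. Finally, Engler \cite{ENG} treated scalar equations of the type \eqref{BKZ},
under quantitative restrictions on the kernel and on the nonlinearity.
To the best of our knowledge, the problem has remained open for a general nonlinear memory,
and in particular for \eqref{SEP} with two unrelated nonlinear functions $\varphi$ and $\psi$.

\smallskip
We solve this problem for weakly singular kernels and uniformly monotone instantaneous responses.
More precisely:
\begin{itemize}
\item[$\bullet$] We construct global weak solutions to \eqref{VIS}, for every $d$ and $N$ and for data of any size.
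If the memory response grows at most like the square root of the instantaneous energy, no rate is
imposed on the singularity of $m$. Full polynomial growth is allowed for mild singularities, and for
all those of power type.
\smallskip
\item[$\bullet$] For a coercive dissipation, we show that the solutions fulfill an entropy inequality, which is local
in space when the energy has quadratic growth. For solids, we deduce that the energy decays exponentially if the kernel does.
\end{itemize}

\begin{remark}
We do not address uniqueness, nor bounded kernels. Besides, our memory dissipates along every change of the strain.
This is appropriate for longitudinal and shearing motions, and for three-dimensional bodies in the geometrically
linear theory. It is not compatible with full frame indifference at finite strain.
\end{remark}

The idea of gaining regularity in time from the singularity of the kernel, and of combining it with monotonicity,
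goes back to \cite{ENG,LON,MNS}. Variational time discretization is used in \cite{DST,FD}, and the
propagation of compactness by a Gronwall argument in \cite{FD}.
The main new step here is Proposition~\ref{COMP}. There, Lipschitz truncation allows us to bound the oscillations
of the present strain by those of the past strain, through a Volterra inequality with unbounded coefficients
that is solved locally in space.

\subsection*{Plan of the paper}
Section~\ref{SFS} contains the assumptions, and Section~\ref{SMR} the theorems.
In Section~\ref{STL} we prove a stationary lemma.
A family of time-discrete problems is introduced in Section~\ref{SAP}. Their energy inequality, regularity
in time and compactness are established in Sections~\ref{SEI}, \ref{SRT} and~\ref{SCS}.
The theorems are proved in Section~\ref{SPR}.

\section{Functional Setting and Notation}
\label{SFS}

\subsection*{Geometric spaces}
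We treat two cases at once. Either $\MM=\R^{N\times d}$ and $\D u=\nabla u$, or $N=d$, $\MM$ is the space of symmetric matrices
and $\D u$ is the symmetric part of $\nabla u$. The scalar product in $\MM$ is denoted by a colon, and we write
$$\omega(F_1,\ldots,F_j)=1+|F_1|+\cdots+|F_j|.$$
For a fixed $p\in[2,\infty)$, with conjugate exponent $p'$, we set
$$H=L^2(\Omega;\R^N),\qquad V=W^{1,p}_0(\Omega;\R^N),\qquad \Phi(F)=|F|^2+|F|^p.$$
The norm in $L^j(\Omega)$ is $\|\cdot\|_j$, with no index if $j=2$. The symbol $\l\cdot,\cdot\r$ stands for the
scalar product in $H$, and for the duality between $V^*$ and $V$. By the Korn and the Poincar\'e inequalities,
$\|\D u\|_p$ is an equivalent norm on $V$, and $\|u\|\leq C\|\D u\|$.
Generic positive constants are called $c$ and $C$.

\subsection*{Properties of the stress}
Let $W:\MM\to[0,\infty)$ and $U:\MM\times\MM\to[0,\infty)$ be continuous, along with the gradients
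$W'$ and $P(F,G)=\partial_FU(F,G)$. Calling $\kappa$ the total mass of $m$, we assume:
\begin{enumerate}
\smallskip
\item[{\bf (s1)}] $|W'(F)|\leq C\omega(F)^{p-1}$.
\medskip
\item[{\bf (s2)}] $U(F,G)=0$ if and only if $F=G$. Besides, for some $\nu\in[0,p-2]$,
$$|P(F,G_1)-P(F,G_2)|\leq C\omega(F,G_1,G_2)^\nu|G_1-G_2|.$$
\item[{\bf (s3)}] The instantaneous response $A(F,G)=W'(F)+\kappa P(F,G)$ satisfies
$$[A(F_1,G)-A(F_2,G)]:(F_1-F_2)\geq c\,\omega(F_1,F_2)^{p-2}|F_1-F_2|^2.$$
\end{enumerate}
Neither $W$ nor $U$ needs to be convex. In some statements we will also ask the dissipation to be coercive, that is,
\begin{enumerate}
\smallskip
\item[{\bf (s4)}] $U(F,G)\geq c\,\Phi(F-G)$.
\smallskip
\end{enumerate}
As $U(\cdot,G)$ attains its minimum at $G$, we have $P(G,G)=0$. Hence (s2) gives
\begin{equation}
\label{growth}
|P(F,G)|\leq C\omega(F,G)^{p-2}|F-G|,\qquad U(F,G)\leq C\omega(F,G)^{p-2}|F-G|^2.
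\end{equation}

\subsection*{Properties of the memory kernel}
The kernel $m\geq0$ is summable and locally absolutely continuous on $\R^+=(0,\infty)$, and is extended by zero
to the real line. We assume:
\begin{enumerate}
\smallskip
\item[{\bf (m1)}] There is $\delta\geq0$ such that $n(s):=\delta m(s)-m'(s)\geq0$ for a.e.\ $s>0$.
\medskip
\item[{\bf (m2)}] $m(s)\to\infty$ as $s\to0^+$.
\smallskip
\end{enumerate}
Only when $\nu>\frac{p-2}2$, we will need a further condition:
\begin{enumerate}
\smallskip
\item[{\bf (m3)}] Either $m\in L^{\frac{2p}{p+2}}(0,1)$, or (s4) holds and there is $\alpha\in(0,1)$ such that
$$m(s)\leq Cs^{-\alpha}\quad\text{and}\quad n(s)\geq cs^{-1-\alpha}\quad\text{for a.e.\ small }s>0.$$
\end{enumerate}

\begin{remark}
Nonincreasing kernels correspond to $\delta=0$. In general, (m1) yields
\begin{equation}
\label{shift}
m(s+t)\leq\e^{\delta t}m(s),\qquad s>0,\ t\geq0.
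\end{equation}
A one-sided condition of this kind is used in place of monotonicity in \cite{CLP}, for a linear equation.
\end{remark}

\begin{example}
The kernels
$$\e^{-s}\log\log\Big(\e+\frac1s\Big)\qquad\text{and}\qquad\sum_{j\text{ odd}}\e^{-j^2s},$$
the second being the Doi-Edwards one, satisfy (m1)-(m3) for every $p$.
If (s4) holds, so do $s^{-\alpha}\e^{-s}$ and the nonmonotone kernel $s^{-\alpha}\e^{-s}(2+\sin4s)$, for every $\alpha\in(0,1)$.
\end{example}

\subsection*{The instantaneous energy}
Given a history $G:\R^+\to\MM$ such that
$$[G]=\int_0^\infty m(s)|G(s)|^pds<\infty,$$
we define the nonnegative $C^1$ function
$$I_G(X)=W(X)+\int_0^\infty m(s)U(X,G(s))ds,\qquad X\in\MM.$$
Averaging (s3) with respect to $\kappa^{-1}m(s)ds$, we get
\begin{equation}
\label{mono}
[I_G'(X_1)-I_G'(X_2)]:(X_1-X_2)\geq c\,\omega(X_1,X_2)^{p-2}|X_1-X_2|^2.
\end{equation}
Thus $I_G$ is convex, and $I_G(X)\geq I_G'(0):X+c|X|^p$. Together with (s1), \eqref{growth} and the H\"older
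and the Young inequalities, this gives
\begin{equation}
\label{coer}
I_G(X)+|I_G'(X)|^{p'}\leq C\big(1+|X|^p+[G]\big),\qquad |X|^p\leq C\big(1+I_G(X)+[G]\big).
\end{equation}

\section{Statement of the Main Results}
\label{SMR}

\noindent
To a strain $F$ defined for all times up to $t$ we associate the stress, the memory energy and the dissipation
\begin{align*}
\Sigma[F](t)&=W'(F(t))+\int_0^\infty m(s)P(F(t),F(t-s))ds,\\
\M[F](t)&=\int_0^\infty m(s)U(F(t),F(t-s))ds,\\
\N[F](t)&=\int_0^\infty n(s)U(F(t),F(t-s))ds.
\end{align*}
We study, with homogeneous Dirichlet boundary conditions, the problem
\begin{equation}
\label{PB}
\begin{cases}
\partial_{tt}u-\dv\Sigma[F]=f,\quad t>0,\\
F(t)=\D u(t)\ \text{ for }t\geq0,\qquad F(t)=F_-(t)\ \text{ for }t<0,\\
u(0)=u_0,\qquad\partial_tu(0)=v_0.
\end{cases}
\end{equation}
The past strain $F_-:\Omega\times(-\infty,0)\to\MM$ is measurable, and the data satisfy
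\begin{equation}
\label{data}
u_0\in V,\quad v_0\in H,\quad\int_0^\infty m(s)\|F_-(-s)\|_p^p\,ds<\infty,\quad f\in L^1_{\rm loc}([0,\infty);H).
\end{equation}

\begin{definition}
A function $u$ is a global \emph{weak solution} to \eqref{PB} if:
\begin{itemize}
\item[(i)] $u\in L^\infty(0,T;V)\cap W^{1,\infty}(0,T;H)$ for every $T>0$, and $u(0)=u_0$;
\smallskip
\item[(ii)] $v=\partial_tu$ is weakly continuous in $H$; and
\smallskip
\item[(iii)] for every $\phi\in V$ and every $t\geq0$,
$$\l v(t)-v_0,\phi\r+\int_0^t\!\!\int_\Omega\Sigma[F]:\D\phi=\int_0^t\l f,\phi\r.$$
\end{itemize}
Its energy density and its energy are
$$e=\frac12|v|^2+W(F)+\M[F],\qquad\E(t)=\int_\Omega e(t).$$
The solution is \emph{admissible} if
\begin{equation}
\label{ENT}
\int_0^\infty\!\!\!\int_\Omega\zeta\N[F]\leq\int_\Omega\zeta(0)e(0)
+\int_0^\infty\!\!\!\int_\Omega\big[e\,\partial_t\zeta+\delta\zeta\M[F]+\zeta f\cdot v-\Sigma[F]:(v\otimes\nabla\zeta)\big]
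\end{equation}
for every nonnegative $\zeta\in C^1_{\rm c}(\overline\Omega\times[0,\infty))$, independent of $x$ if $p>2$.
\end{definition}

For $p=2$, \eqref{ENT} is the usual local entropy inequality. For $p>2$, the energy bound does not make
the energy flux summable, whence the restriction on $\zeta$. By mollification, \eqref{ENT} extends to
Lipschitz test functions.

\begin{theorem}
\label{EX}
Let {\rm(s1)-(s3)} and {\rm(m1)-(m2)} hold. If $\nu>\frac{p-2}2$, let {\rm(m3)} hold as well. Then,
for all data as in \eqref{data}, problem \eqref{PB} has a global weak solution such that, for a.e.\ $t>0$,
\begin{equation}
\label{EN}
\e^{-\delta t}\E(t)+\int_0^t\e^{-\delta r}\!\int_\Omega\N[F](r)\,dr\leq\E(0)+\int_0^t\e^{-\delta r}\l f(r),v(r)\r dr.
\end{equation}
\end{theorem}

\begin{theorem}
\label{AD}
If in addition {\rm(s4)} holds, the solution of Theorem~\ref{EX} can be taken admissible.
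\end{theorem}

The last theorem deals with solids. No differential inequality of the form $m'+cm\leq0$ is required.
For linear equations, decay under a mere upper bound on the kernel is proved in \cite{CGP,CLP}.

\begin{theorem}
\label{EXP}
Let {\rm(s1)-(s4)} and {\rm(m1)-(m2)} hold, with $\delta=0$ and $f=0$. Assume that
\begin{equation}
\label{solid}
W(0)=0,\qquad W'(F):F\geq c\,\Phi(F),\qquad|W'(F)|\leq C\big(|F|+|F|^{p-1}\big),
\end{equation}
and that $m(s)\leq C\e^{-\gamma_ms}$ for $s\geq1$, for some $\gamma_m>0$. Then there are $M,\gamma>0$,
independent of the data, such that every admissible solution satisfies, for a.e.\ $t>0$,
$$\E(t)\leq M\big[\E(0)+\varrho\big]\e^{-\gamma t},\qquad\text{where}\quad
\varrho=\operatorname*{ess\,sup}_{r<0}\int_\Omega\Phi(F_-(r)).$$
\end{theorem}

\begin{example}
In \eqref{SEP}, let $\varphi$ and $\psi$ be the gradients of $\hat\varphi,\hat\psi\in C^2(\MM)$. Suppose that
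$\hat\psi$ is strictly convex, that $\hat\varphi-\kappa\hat\psi$ is bounded below, and that, as quadratic forms,
$$c\,\omega(F)^{p-2}\leq\hat\varphi''(F)\leq C\omega(F)^{p-2},\qquad\hat\psi''(F)\leq C\omega(F)^\nu.$$
Then (s1)-(s3) hold with $W=\hat\varphi-\kappa\hat\psi$, up to a constant, and
$$U(F,G)=\hat\psi(F)-\hat\psi(G)-\psi(G):(F-G).$$
Condition (s4) holds if $\hat\psi''(F)\geq c\,\omega(F)^{p-2}$.
\end{example}

\begin{example}
In \eqref{BKZ}, let $\mathsf h$ be the gradient of $\hat{\mathsf h}\in C^2(\MM)$, both vanishing at zero, with
$c\leq\hat{\mathsf h}''\leq C$. Then (s1)-(s4) hold with $p=2$, $W=0$ and $U(F,G)=\hat{\mathsf h}(F-G)$,
however large the ratio $C/c$ is.
\end{example}

\begin{remark}
Let $p=2$ and $f=0$, with $W'$ and $P$ Lipschitz. Then admissible solutions propagate with finite speed.
Indeed, as $W$ and $U$ are nonnegative, $|W'|^2\leq CW$ and $|P|^2\leq CU$. Hence $|\Sigma[F]||v|\leq c_*e$ for some $c_*>0$.
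Suppose that $e(0)=0$ for $|x-x_0|<R$, and take in \eqref{ENT}
$$\zeta=\e^{-\delta t}(T-t)^+\big(R-|x-x_0|-c_*t\big)^+.$$
Since $\M[F]\leq e$, we obtain $\int_0^T\!\int_\Omega\e^{-\delta t}(R-|x-x_0|-c_*t)^+e\leq0$ for every $T$.
Thus $e=0$ a.e.\ in the cone $|x-x_0|+c_*t<R$.
\end{remark}

The existence proof has two stages. Since $n$ is not summable about zero, the dissipation prevents the approximate strains
from oscillating in time. As a consequence, inertia is negligible at small spatial scales, where the equation behaves
like a monotone elliptic system driven by the past strain. Since the past before $t=0$ is fixed,
no oscillation in space can arise either.

\section{A Truncation Lemma}
\label{STL}

\noindent
We will control the error made in neglecting inertia only in $L^1$. Hence we need
test functions with bounded gradient. Let $W_0^{1,\infty}$ be the space of $\R^N$-valued Lipschitz functions
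vanishing on $\partial\Omega$, and let ${\mathfrak M}$ be the Hardy-Littlewood maximal operator.
We use the Lipschitz truncation of Acerbi and Fusco \cite{AF}, in the following form (see \cite[Section 2]{DMS}).
\emph{For every $z\in V$, extended by zero, and every $\theta,\lambda>0$, there is $\phi\in W_0^{1,\infty}$ such that
\begin{equation}
\label{LT}
\|\phi\|_\infty\leq C\theta,\qquad\|\nabla\phi\|_\infty\leq C\lambda,
\end{equation}
with $C=C(\Omega,N)$, and $\phi=z$ a.e.\ in $\Omega\setminus B$, where}
$$B=\big\{x\in\Omega:\ {\mathfrak M}|z|>\theta\ \text{ or }\ {\mathfrak M}|\nabla z|>\lambda\big\}.$$
The selection of a good level $\lambda$ in the next proof is also borrowed from \cite{DMS}.

\begin{lemma}
\label{TRUNC}
For every $M,K,\eps>0$ there is $\Lambda>0$ with the following property. Let $z\in V$ and $S\in L^{p'}(\Omega;\MM)$ satisfy
$\|\D z\|_p+\|S\|_{p'}\leq M$. Assume that, for some summable $R$ and $g$,
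$$\int_\Omega S:\D\phi=\int_\Omega R:\D\phi+\int_\Omega g\cdot\phi,\qquad\forall\phi\in W_0^{1,\infty},$$
and that, for some nonnegative summable functions $a,b,\tilde b$ with $a\leq K$,
$$S:\D z\geq a-b-\tilde b\,|\D z|\qquad\text{a.e.\ in }\Omega.$$
Then
$$\int_\Omega a\leq\int_\Omega b+\eps+\Lambda\Big[\|\tilde b\|_1+\|R\|_1+(1+\|g\|_1)\|z\|^{1/p}\Big].$$
\end{lemma}

\begin{proof}
We may suppose $z\neq0$. In this proof $C$ may depend on $M$ and $K$. Since ${\mathfrak M}$ is bounded on $L^p$,
$$\sum_{i=1}^\infty2^{ip}\big|\{{\mathfrak M}|\nabla z|>2^i\}\big|\leq2\int_{\R^d}({\mathfrak M}|\nabla z|)^p\leq C.$$
Hence, given an integer $J\geq1$, there is $\lambda\in[2,2^J]$ with $\lambda^p|\{{\mathfrak M}|\nabla z|>\lambda\}|\leq C/J$.
Choose $\theta=\|z\|^{1/2}$, so that $|\{{\mathfrak M}|z|>\theta\}|\leq C\|z\|$. The corresponding set $B$ fulfills
$$|B|\leq\lambda^p|B|\leq CJ^{-1}+C2^{Jp}\|z\|.$$
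Almost everywhere outside $B$ we have $\D z=\D\phi$, and so $|\D z|\leq C\lambda$. Therefore,
$$\int_\Omega a\leq K|B|+\int_\Omega b+C\lambda\|\tilde b\|_1+\int_{\Omega\setminus B}S:\D\phi.$$
By \eqref{LT}, the last integral is
$$\int_\Omega R:\D\phi+\int_\Omega g\cdot\phi-\int_BS:\D\phi\leq C\lambda\|R\|_1+C\|g\|_1\|z\|^{1/2}+C\lambda|B|^{1/p}.$$
As $\|z\|\leq C$ and $p\geq2$, both $\|z\|$ and $\|z\|^{1/2}$ are less than $C\|z\|^{1/p}$. We conclude by fixing $J$ with
$CJ^{-1/p}\leq\eps$, and taking $\Lambda=C2^{Jp}$.
\end{proof}

\section{The Approximated Problem}
\label{SAP}

\noindent
From now on, the assumptions of Theorem~\ref{EX} are in force, until the proof of Theorem~\ref{EXP}.
Let $\tau$ be the reciprocal of a positive integer, and let $t_k=k\tau$. We start from
$$u^0=u_0,\qquad v^0=v_0,\qquad F_\tau(0)=F^0=\D u_0,\qquad F_\tau(t)=F_-(t)\ \text{ for }t<0.$$
Suppose that $u^{k-1}$, $v^{k-1}$ and the strain $F_\tau$ up to time $t_{k-1}$ are known. For $x\in\Omega$, call $I_k$
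the instantaneous energy $I_G$ of the history $G(s)=F_\tau(x,t_{k-1}-s)$. By \eqref{shift} and \eqref{data}, we have
$[G]\in L^1(\Omega)$. Hence, by \eqref{mono}-\eqref{coer}, the functional
$$u\mapsto\frac1{2\tau^2}\|u-u^{k-1}-\tau v^{k-1}\|^2+\int_\Omega I_k(\D u)-\l f^k,u\r,\qquad
f^k=\frac1\tau\int_{t_{k-1}}^{t_k}f,$$
is strictly convex, coercive, continuous and G\^ateaux differentiable on $V$. Let $u^k$ be its minimizer, and set
$$v^k=\frac{u^k-u^{k-1}}\tau\in V,\qquad F^k=\D u^k,\qquad\sigma^k=I_k'(F^k).$$
The Euler-Lagrange equation reads
\begin{equation}
\label{EL}
\l v^k-v^{k-1},\phi\r+\tau\int_\Omega\sigma^k:\D\phi=\tau\l f^k,\phi\r,\qquad\forall\phi\in V.
\end{equation}
The recursion is completed by defining
$$(u_\tau,v_\tau,F_\tau,\sigma_\tau,f_\tau)(t)=(u^k,v^k,F^k,\sigma^k,f^k),\qquad t\in(t_{k-1},t_k].$$
For such $t$, we write $\underline t=t_{k-1}$. We also put $u_\tau(0)=u_0$ and $v_\tau(0)=v_0$.
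The piecewise affine interpolants $\hat u_\tau$ and $\hat v_\tau$ of the values $u^k$ and $v^k$ satisfy
\begin{equation}
\label{APP}
\partial_t\hat u_\tau=v_\tau,\qquad\partial_t\hat v_\tau=\dv\sigma_\tau+f_\tau\quad\text{in }V^*.
\end{equation}

\section{The Approximated Problem: The Energy Inequality}
\label{SEI}

\noindent
The step function $F_\tau$ dissipates according to the same functional $\N$ as in the continuous problem. Let
$$e_\tau=\frac12|v_\tau|^2+W(F_\tau)+\M[F_\tau],$$
and note that $e_\tau(0)=e(0)$ is determined by the data.

\begin{lemma}
Let $\zeta\in C^1(\overline\Omega\times[0,\infty))$ be nonnegative, and let $\underline\zeta(t)=\zeta(\underline t)$.
For $t\in(t_{k-1},t_k]$,
\begin{align}
\label{DE}
&\int_\Omega\zeta(t)e_\tau(t)+\int_0^t\!\!\int_\Omega\zeta\N[F_\tau]+\frac12\sum_{i=1}^k\int_\Omega\zeta(t_{i-1})|v^i-v^{i-1}|^2\\
&\quad\leq\int_\Omega\zeta(0)e(0)+\int_0^t\!\!\int_\Omega\big[e_\tau\partial_t\zeta+\delta\zeta\M[F_\tau]\big]
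+\int_0^{t_k}\!\!\!\int_\Omega\big[\underline\zeta f\cdot v_\tau-\sigma_\tau:(v_\tau\otimes\nabla\underline\zeta)\big].\notag
\end{align}
\end{lemma}

\begin{proof}
As $U(F^i,F^i)=0$, for $t\in(t_{i-1},t_i]$ we have
$$\M[F_\tau](t)=\int_{-\infty}^{t_{i-1}}m(t-r)U(F^i,F_\tau(r))dr.$$
We insert the identity
$$m(t-r)+\int_{t_{i-1}}^tn(y-r)dy=m(t_{i-1}-r)+\delta\int_{t_{i-1}}^tm(y-r)dy,$$
whose right-hand side is at most $\e^{\delta\tau}m(t_{i-1}-r)$ by \eqref{shift}. The Tonelli theorem shows that,
for a.e.\ $x$, the function $e_\tau$ is absolutely continuous on $(t_{i-1},t_i]$, with
\begin{equation}
\label{inside}
\partial_te_\tau=\delta\M[F_\tau]-\N[F_\tau],\qquad e_\tau(t_{i-1}^+)=\frac12|v^i|^2+I_i(F^i).
\end{equation}
On the other hand, $e_\tau(t_{i-1})=\frac12|v^{i-1}|^2+I_i(F^{i-1})$. By the convexity of $I_i$,
$$e_\tau(t_{i-1}^+)-e_\tau(t_{i-1})+\frac12|v^i-v^{i-1}|^2\leq(v^i-v^{i-1})\cdot v^i+\tau\sigma^i:\D v^i.$$
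Multiply by $\zeta(t_{i-1})$ and integrate on $\Omega$. By \eqref{EL} with $\phi=\zeta(t_{i-1})v^i$, the right-hand side becomes
$$\int_{t_{i-1}}^{t_i}\int_\Omega\big[\underline\zeta f\cdot v_\tau-\sigma_\tau:(v_\tau\otimes\nabla\underline\zeta)\big].$$
This controls the jumps of $\int_\Omega\zeta e_\tau$, while \eqref{inside} gives its derivative between the jumps.
Summing the two contributions, we find \eqref{DE}.
\end{proof}

In what follows, $T$ is an arbitrary positive integer and $Q=\Omega\times(0,T)$. The constants may depend on $T$
and on the data, but never on $\tau$.

\begin{lemma}
\label{BOUND}
For every $t\in(0,T]$,
$$\|v_\tau(t)\|+\|F_\tau(t)\|_p+\|\sigma_\tau(t)\|_{p'}+\int_0^\infty m(s)\|F_\tau(t-s)\|_p^p\,ds\leq C.$$
Moreover,
$$\int_Q\N[F_\tau]\leq C,\qquad\int_Q|\hat v_\tau-v_\tau|^2\leq C\tau.$$
\end{lemma}

\begin{proof}
Take $\zeta=\e^{-\delta t}$ in \eqref{DE}. Since $\M[F_\tau]\leq e_\tau$, the right-hand side is at most
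$\E(0)+C\sup_{[0,T]}\|v_\tau\|$. This bounds $v_\tau$ in $H$, and then all the terms in the left-hand side.
The last two estimates follow. Next, by \eqref{coer} and \eqref{shift}, the bounded function $y(t)=\|F_\tau(t)\|_p^p$ satisfies
$$y(t)\leq C+C\int_0^tm(s)y(t-s)ds.$$
Choosing $\gamma$ such that $C\int_0^\infty\e^{-\gamma s}m(s)ds\leq\frac12$, we get $\sup_{[0,T]}\e^{-\gamma t}y(t)\leq2C$.
The remaining bounds are consequences of \eqref{shift} and \eqref{coer}.
\end{proof}

The embeddings $V\subset H\subset V^*$ are compact, and $f_\tau\to f$ in $L^1(0,T;H)$. Thus \eqref{APP}, Lemma~\ref{BOUND} and the
Arzel\`a-Ascoli theorem provide a subsequence $\tau\to0$ and a function $u$ such that, for every $T$,
\begin{equation}
\label{WEAK}
\begin{cases}
u_\tau,\hat u_\tau\to u&\text{in }H,\text{ uniformly on }[0,T],\\
v_\tau(t),\hat v_\tau(t)\rightharpoonup v(t)=\partial_tu(t)&\text{in }H,\text{ for every }t,\\
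F_\tau\rightharpoonup F=\D u&\text{weakly$^*$ in }L^\infty(0,T;L^p).
\end{cases}
\end{equation}
The function $u$ has the properties (i)-(ii) of a weak solution. We keep this subsequence, and we extend $F$ by $F_-$ for $t<0$.

\section{The Approximated Problem: Regularity in Time}
\label{SRT}

\noindent
For every $\eps>0$ there is $C_\eps>0$ such that
\begin{equation}
\label{e1}
|F-G|\leq\eps\,\omega(F,G)^p+C_\eps U(F,G)
\end{equation}
and
\begin{align}
\label{e2}
&|W'(F_1)-W'(F_2)|+|P(F_1,G_1)-P(F_2,G_2)|\\
&\qquad\leq\eps\,\omega(F_1,F_2,G_1,G_2)^p+C_\eps\big(|F_1-F_2|+|G_1-G_2|\big)\notag
\end{align}
for all matrices in $\MM$. Indeed, the left-hand sides grow at most with power $p-1$, which settles the matter outside a large ball.
Inside the ball, we use the positivity of $U$ off the diagonal, and the uniform continuity of $W'$ and $P$.

The next lemma is the only place where (m2) enters the existence proof.

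\begin{lemma}
\label{TIME}
Let $\tilde F_\tau$ be equal to $F_\tau$ for $t\in(0,T)$, and to zero otherwise. Then
$$\lim_{h\to0}\,\sup_\tau\|\tilde F_\tau(\cdot+h)-\tilde F_\tau\|_{L^j(\Omega\times\R)}=0$$
for $j=1$. If {\rm(s4)} holds, the same is true for $j=p$.
\end{lemma}

\begin{proof}
In both cases, \eqref{e1} holds with $|F-G|^j$ in the left-hand side. Fix $\eps\in(0,1)$. By (m2), there is $a\in(0,\eps)$ such that
$$n_\eps:=\int_a^\eps n(s)ds\geq m(a)-m(\eps)\geq\frac{C_\eps}\eps.$$
Consider the probability density $\rho=n_\eps^{-1}n\chi_{(a,\eps)}$. For $t\in(\eps,T)$, the Jensen inequality and
Lemma~\ref{BOUND} give
$$\|\tilde F_\tau(t)-(\rho*\tilde F_\tau)(t)\|_j^j\leq\int_a^\eps\rho(s)\|F_\tau(t)-F_\tau(t-s)\|_j^j\,ds
\leq C\eps+\eps\int_\Omega\N[F_\tau](t).$$
The left-hand side is bounded on $(0,\eps)\cup(T,T+\eps)$, and vanishes outside $[0,T+\eps]$.
Hence its integral on $\R$ is at most $C\eps$. It follows that
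$$\|\tilde F_\tau(\cdot+h)-\tilde F_\tau\|_{L^j(\Omega\times\R)}\leq C\eps^{1/j}+C\|\rho(\cdot+h)-\rho\|_{L^1(\R)}.$$
We let $h\to0$, and then $\eps\to0$.
\end{proof}

For $h\in(0,1)$, we introduce the averaged stress
$$\sigma_\tau^h(t)=\frac1h\int_t^{t+h}\sigma_\tau(r)dr.$$
Integrating \eqref{APP} on $(t,t+h)$, we see that $\dv\sigma_\tau^h(t)\in H$, with
\begin{equation}
\label{DIV}
\|\dv\sigma_\tau^h(t)\|\leq\frac Ch,\qquad t\in[0,T].
\end{equation}

\begin{lemma}
\label{STRESS}
We have $\sigma_\tau-\Sigma[F_\tau]\to0$ in $L^\infty(0,T;L^{p'})$, and
$$\lim_{h\to0}\,\limsup_{\tau\to0}\|\Sigma[F_\tau]-\sigma_\tau^h\|_{L^1(Q)}=0.$$
\end{lemma}

\begin{proof}
For $t,t'\in[0,T+1]$, define
$$\Sigma_\tau(t,t')=W'(F_\tau(t))+\int_\R m(t'-r)P(F_\tau(t),F_\tau(r))dr,$$
so that $\Sigma[F_\tau](t)=\Sigma_\tau(t,t)$ and $\sigma_\tau(t)=\Sigma_\tau(t,\underline t)$.
By \eqref{growth}, Lemma~\ref{BOUND} and the H\"older inequality for the measure $|m(t'-r)-m(t''-r)|dr$,
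$$\|\Sigma_\tau(t,t')-\Sigma_\tau(t,t'')\|_{p'}\leq C\|m(\cdot+t'-t'')-m\|_{L^1(\R)}^{1/p}.$$
This proves the first claim. Besides, for $y\in(0,1)$ and $t\leq T$, we infer from \eqref{e2} that
$$\|\Sigma_\tau(t+y,t)-\Sigma_\tau(t,t)\|_1\leq C\eps+CC_\eps\|F_\tau(t+y)-F_\tau(t)\|_1.$$
The two estimates, and Lemma~\ref{TIME} on $(0,T+1)$, show that $\Sigma[F_\tau](\cdot+y)-\Sigma[F_\tau]$ tends to zero in
$L^1(Q)$ as $y\to0$, uniformly in $\tau$. The second claim follows by averaging over $y\in(0,h)$ and using the first one.
\end{proof}

\section{The Approximated Problem: Compactness of the Strain}
\label{SCS}

\begin{proposition}
\label{COMP}
We have $F_\tau\to F$ in $L^1(Q)$.
\end{proposition}

\noindent
\emph{Proof.} Since $F_\tau$ is bounded in $L^p(Q)$, convergence in measure suffices. We set
$$S_\tau=\Sigma[F_\tau]-\Sigma[F],\qquad Z_\tau=|F_\tau-F|,\qquad Y_\tau=\omega(F)^{p-2}Z_\tau^2+Z_\tau^p,$$
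and $Y_\tau^K=\min\{Y_\tau,K\}$ for $K>0$. Note that $S_\tau$ is bounded in $L^\infty(0,T;L^{p'})$, that $Y_\tau$ is bounded in $L^1(Q)$,
and that $Z_\tau=0$ for $t<0$. In this section, $(m*y)(t)=\int_0^tm(t-r)y(r)dr$.

\medskip
\noindent
{\bf I. A pointwise inequality.}
Let $G(s)=F_\tau(t-s)$. Then
$$S_\tau(t)=I_G'(F_\tau(t))-I_G'(F(t))+\int_0^tm(t-r)\big[P(F(t),F_\tau(r))-P(F(t),F(r))\big]dr.$$
By \eqref{mono} and (s2), there is $c_0>0$ such that, a.e.\ in $Q$,
\begin{equation}
\label{PW}
S_\tau:(F_\tau-F)\geq2c_0Y_\tau-CZ_\tau\int_0^tm(t-r)\Gamma_\tau(t,r)dr,
\end{equation}
where
$$\Gamma_\tau(t,r)=\omega(F(t),F(r))^\nu Z_\tau(r)+Z_\tau(r)^{p-1}.$$
We introduce the weight
$$w=\omega(F)^\vartheta,\qquad\vartheta=\max\Big\{0,\nu-\frac{p-2}2\Big\}\leq\frac{p-2}2,$$
and the Volterra operator, depending on $x$ but not on $\tau$,
$$\K y=w\,(m*y)+m*(wy).$$
Since $Z_\tau\leq\omega(F)^{-(p-2)/2}\sqrt{Y_\tau}$ and $\omega\geq1$,
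$$Z_\tau(t)\Gamma_\tau(t,r)\leq C[w(t)+w(r)]\sqrt{Y_\tau(t)Y_\tau(r)}+Y_\tau(t)^{1/p}Y_\tau(r)^{1/p'}.$$
Given $L>0$, we use this bound in \eqref{PW} for those $r$ where $Y_\tau(r)\leq L$. By the Young inequality,
we obtain for every $K>0$
\begin{equation}
\label{PW2}
S_\tau:(F_\tau-F)\geq c_0Y_\tau^K-b_\tau-\tilde b_\tau Z_\tau,
\end{equation}
having set, with $C_0$ independent of $\tau$, $K$ and $L$,
$$b_\tau=C_0\Big[\big(\K\sqrt{Y_\tau^L}\,\big)^2+m*Y_\tau^L\Big],\qquad
\tilde b_\tau(t)=C_0\int_0^tm(t-r)\Gamma_\tau(t,r)\chi_{\{Y_\tau(r)>L\}}dr.$$
As $\Gamma_\tau(t,r)\leq C\omega(F(t),F(r),F_\tau(r))^{p-1}$, the H\"older and the Chebyshev inequalities give
\begin{equation}
\label{tail}
\|\tilde b_\tau\|_{L^1(Q)}\leq C\big|Q\cap\{Y_\tau>L\}\big|^{1/p}\leq CL^{-1/p}.
\end{equation}
Moreover, as $w\in L^2(Q)$, there is a majorant independent of $\tau$:
\begin{equation}
\label{major}
b_\tau\leq b^L:=C_0L\big[(\kappa w+m*w)^2+\kappa\big]\in L^1(Q).
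\end{equation}

\medskip
\noindent
{\bf II. The Volterra operator.}
We claim that there is $q\in[2,\infty]$ such that
\begin{equation}
\label{qq}
m\in L^{q'}(0,T)\qquad\text{and}\qquad w(x,\cdot)\in L^q(0,T)\quad\text{for a.e.\ }x\in\Omega.
\end{equation}
If $\nu\leq\frac{p-2}2$, then $w=1$ and we take $q=\infty$. Otherwise $p>2$, and (m3) holds.
In its first alternative we take $q=\frac{2p}{p-2}$, for which $w^q\leq\omega(F)^p$.
In the second one, (s4) and Lemma~\ref{BOUND} imply
$$\int_\Omega\int_0^T\!\!\!\int_0^T\frac{|F_\tau(t)-F_\tau(r)|^p}{|t-r|^{1+\alpha}}\,dr\,dt\,dx\leq C.$$
The left-hand side is convex and lower semicontinuous on $L^p(Q)$, so the weak limit $F$ obeys the same bound.
Hence, for a.e.\ $x$, the Sobolev embedding gives
$$F(x,\cdot)\in W^{\alpha/p,p}(0,T)\subset L^{p/(1-\alpha)}(0,T).$$
We then take $q=\frac{2p}{(p-2)(1-\alpha)}$. Since $1/q<1-\alpha$, we have $\alpha q'<1$, and \eqref{qq} follows.

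Now fix $\ell>0$, and define
$$\Omega_\ell=\big\{x\in\Omega:\ \|w(x,\cdot)\|_{L^q(0,T)}\leq\ell\big\}.$$
Let $m_\gamma(s)=\e^{-\gamma s}m(s)$. As $q\geq2$, the H\"older inequality and the Young convolution inequality yield,
for $x\in\Omega_\ell$,
$$\|\e^{-\gamma t}\K y\|_{L^2(0,T)}\leq2\ell\,\|m_\gamma\|_{L^{q'}(0,T)}\|\e^{-\gamma t}y\|_{L^2(0,T)}.$$
The norms of $m_\gamma$ in $L^{q'}(0,T)$ and in $L^1(0,T)$ vanish as $\gamma\to\infty$. Thus we can fix $\gamma$, depending on $\ell$
but not on $\tau$ or $L$, in such a way that
\begin{equation}
\label{half}
\int_{\Omega_\ell}\int_0^T\e^{-2\gamma t}b_\tau\leq\frac{c_0}2\int_{\Omega_\ell}\int_0^T\e^{-2\gamma t}Y_\tau^L.
\end{equation}

\medskip
\noindent
{\bf III. Use of the equation.}
Let $K,L,\eps>0$ and $h\in(0,1)$. Choose $\Xi\in C^\infty_{\rm c}(Q;\MM)$ with $\|\Sigma[F]-\Xi\|_{L^1(Q)}\leq h$, and split
$$S_\tau=R_\tau+(\sigma_\tau^h-\Xi),\qquad R_\tau=\big(\Sigma[F_\tau]-\sigma_\tau^h\big)-\big(\Sigma[F]-\Xi\big).$$
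By Lemma~\ref{STRESS},
$$\beta(h):=\limsup_{\tau\to0}\|R_\tau\|_{L^1(Q)}\to0\qquad\text{as }h\to0.$$
Let $\zeta\in C^1(\overline\Omega)$, with $0\leq\zeta\leq1$. By \eqref{DIV}, the function
$g_\tau=-\dv[\zeta(\sigma_\tau^h-\Xi)]$ is bounded in $L^\infty(0,T;L^1)$, uniformly in $\tau$.
On account of \eqref{PW2}, at a.e.\ time $t$ we can apply Lemma~\ref{TRUNC} to
$$z=u_\tau-u,\qquad(S,R,g)=(\zeta S_\tau,\zeta R_\tau,g_\tau),\qquad(a,b,\tilde b)=(c_0\zeta Y_\tau^K,\zeta b_\tau,\zeta\tilde b_\tau).$$
The resulting constant $\Lambda$ depends on $K$ and $\eps$, but not on $t,\tau,L,h,\zeta$. We multiply by $\e^{-2\gamma t}$ and
integrate in time. Since $u_\tau\to u$ uniformly in $H$, using \eqref{tail} we find
\begin{equation}
\label{LOC}
\limsup_{\tau\to0}\int_Q\zeta\,\e^{-2\gamma t}\big[c_0Y_\tau^K-b_\tau\big]\leq\eps T+\Lambda\big[CL^{-1/p}+\beta(h)\big].
\end{equation}
The right-hand side does not depend on $\zeta$. By \eqref{major}, replacing $\zeta$ with $\chi_{\Omega_\ell}$ changes the integral by at most
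$$\int_Q|\zeta-\chi_{\Omega_\ell}|\,(c_0K+b^L).$$
This quantity is independent of $\tau$, and can be made arbitrarily small by the choice of $\zeta$.
Hence \eqref{LOC} holds for $\zeta=\chi_{\Omega_\ell}$ as well.

\medskip
\noindent
{\bf IV. Conclusion.}
Define
$$\dd(K)=\limsup_{\tau\to0}\int_{\Omega_\ell}\int_0^T\e^{-2\gamma t}Y_\tau^K,\qquad\dd=\sup_{K>0}\dd(K)<\infty.$$
From \eqref{half} and \eqref{LOC},
$$c_0\dd(K)\leq\frac{c_0}2\dd+\eps T+\Lambda\big[CL^{-1/p}+\beta(h)\big].$$
We let first $L\to\infty$ and $h\to0$, then $\eps\to0$, and finally $K\to\infty$. This gives $\dd\leq\dd/2$, that is, $\dd=0$.
Therefore $F_\tau\to F$ in measure on $\Omega_\ell\times(0,T)$. By \eqref{qq}, $|\Omega\setminus\Omega_\ell|\to0$ as $\ell\to\infty$,
and the proof is complete.
\qed

\medskip
A coercive dissipation excludes concentrations as well.

\begin{proposition}
\label{STRONG}
If {\rm(s4)} holds, then $F_\tau\to F$ in $L^p(Q)$.
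\end{proposition}

\begin{proof}
For $\gamma>0$, let $z_\tau=\e^{-\gamma t}(u_\tau-u)$ on $(0,T)$, and $z_\tau=0$ at all other times. We have
$$\int_Q(\sigma_\tau-\sigma_\tau^h):\D z_\tau
=\frac1h\int_0^h\!\!\int_0^{T+1}\!\!\!\int_\Omega\sigma_\tau(t):\big[\D z_\tau(t)-\D z_\tau(t-y)\big]dx\,dt\,dy.$$
By Lemma~\ref{TIME} with $j=p$, this vanishes as $h\to0$, uniformly in $\tau$. For fixed $h$, we know from \eqref{WEAK}
and \eqref{DIV} that $\int_Q\sigma_\tau^h:\D z_\tau\to0$. Thus $\int_Q\sigma_\tau:\D z_\tau\to0$.
By Lemma~\ref{STRESS} and the weak convergence of $F_\tau$, we conclude that
$$\int_Q\e^{-\gamma t}S_\tau:(F_\tau-F)\to0.$$
On the other hand, \eqref{PW} and the Young inequality give
$$S_\tau:(F_\tau-F)\geq c_0Z_\tau^p-C\,m*Z_\tau^p-Cr_\tau,$$
where $r_\tau=0$ if $p=2$, and otherwise
$$r_\tau(t)=\int_0^tm(t-r)\,\omega(F(t),F(r))^{p-2}Z_\tau(t)Z_\tau(r)dr.$$
In the latter case, consider the finite measure $m(t-r)\,dr\,dt\,dx$ on $\Omega\times(0,T)^2$. The functions $Z_\tau(t)Z_\tau(r)$
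are bounded in $L^{p/2}$, and vanish in measure by Proposition~\ref{COMP}. Hence they converge weakly to zero.
The remaining factor is a fixed element of the dual space, so that $r_\tau\to0$ in $L^1(Q)$. In both cases,
$$\Big(c_0-C\int_0^\infty\e^{-\gamma s}m(s)ds\Big)\limsup_{\tau\to0}\int_Q\e^{-\gamma t}Z_\tau^p\leq0,$$
and it suffices to take $\gamma$ large.
\end{proof}

\section{Proofs of the Main Results}
\label{SPR}

\noindent
We will use the following product rule, obtained by mollifying $y$ in time. If $\xi$ is weakly continuous in $H$ with
$\partial_t\xi\in L^1(0,T;V^*)$, and $y\in L^\infty(0,T;V)\cap W^{1,\infty}(0,T;H)$, then $\l\xi,y\r$ is absolutely continuous, and
\begin{equation}
\label{PROD}
\frac d{dt}\l\xi,y\r=\l\partial_t\xi,y\r+\l\xi,\partial_ty\r.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{EX}]
By Proposition~\ref{COMP} and \eqref{e2}, $\Sigma[F_\tau]\to\Sigma[F]$ in $L^1(Q)$. Then Lemmas~\ref{BOUND} and~\ref{STRESS}
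show that $\sigma_\tau\rightharpoonup\Sigma[F]$ in $L^{p'}(Q)$. Integrating \eqref{APP} in time and using \eqref{WEAK}, we
see that $u$ is a weak solution.

Passing to a further subsequence, $F_\tau\to F$ a.e.\ in $\Omega\times\R$. Take $\zeta=\e^{-\delta t}$ in \eqref{DE}, and
discard the nonpositive term $e_\tau\partial_t\zeta+\delta\zeta\M[F_\tau]$. What remains of the right-hand side converges to
that of \eqref{EN}. In the left-hand side, for a.e.\ $t$, we apply the Fatou lemma to the terms containing $W$ and $U$, and
weak lower semicontinuity to $\|v_\tau(t)\|^2$. This proves \eqref{EN}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{AD}]
By Proposition~\ref{STRONG}, the pair $(F_\tau(t),F_\tau(t-s))$ converges in $L^p$ for the finite measure
$m(s)\,ds\,dt\,dx$ on $Q\times\R^+$. In view of (s1), \eqref{growth} and Lemma~\ref{STRESS},
$$W(F_\tau)\to W(F),\quad\M[F_\tau]\to\M[F]\quad\text{in }L^1(Q),\qquad\sigma_\tau\to\Sigma[F]\quad\text{in }L^{p'}(Q).$$
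Next, \eqref{PROD} with $\xi=\hat v_\tau-v$ and $y=\hat u_\tau-u$ gives
$$\int_0^T\l\hat v_\tau-v,v_\tau-v\r=\l\xi(T),y(T)\r+\int_Q(\sigma_\tau-\Sigma[F]):\D y-\int_0^T\l f_\tau-f,y\r\to0.$$
Since $\hat v_\tau-v_\tau\to0$ in $L^2(Q)$, we deduce that $v_\tau\to v$ in $L^2(Q)$, and so $e_\tau\to e$ in $L^1(Q)$.
Given $\zeta$ as in \eqref{ENT}, we write \eqref{DE} at a time $t=T$ beyond its support.
The right-hand side converges to that of \eqref{ENT}, and the Fatou lemma applies to $\zeta\N[F_\tau]$.
\end{proof}

\noindent
\emph{Proof of Theorem~\ref{EXP}.}
We may assume $\varrho<\infty$. By \eqref{ENT}, up to a null set of times, $\E$ is nonincreasing and bounded by $\E(0)$.
For $T>0$ and $0<\gamma\leq\min\{1,\gamma_m/2\}$, we introduce
$$\theta(t)=\min\big\{\e^{\gamma t},\e^{\gamma(2T-t)}\big\},\quad t\in\R,\qquad\X=\int_0^\infty\theta\,\E<\infty.$$
Note that $|\theta'|\leq\gamma\theta$. Here the constants are independent of $T$, $\gamma$ and of the data.
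Cutting off $\theta$ at infinity, we can use it in \eqref{ENT}, and we get
\begin{equation}
\label{D0}
\int_0^\infty\theta\int_\Omega\N[F]\leq\E(0)+\gamma\X.
\end{equation}
Write $\eta^t(s)=F(t)-F(t-s)$ and $\Psi=\int_0^\infty m(s)\Phi(\eta(s))ds$. By \eqref{solid}, $W$ is comparable with $\Phi$.
Besides, \eqref{growth} gives
$$|P(F,F-\eta)|\leq C\big(1+|F|^{p-2}+|\eta|^{p-2}\big)|\eta|,\qquad U(F,F-\eta)\leq C\big[\Phi(F)+\Phi(\eta)\big].$$
Using (s4) and the Young inequality, we deduce that, for every $X\in\MM$ and $\eps>0$,
\begin{gather}
\label{D1}
e\leq C\big[|v|^2+\Phi(F)+\Psi\big],\qquad\Sigma[F]:F\geq c\,\Phi(F)-C\Psi,\\
\label{D2}
|\Sigma[F]:X|\leq\eps e+C_\eps\Phi(X).
\end{gather}

\smallskip
\noindent
{\bf I.} We first control all the increments of the strain by the dissipation. Let
$$J(s)=\int_\R\theta(t)\int_\Omega\Phi(\eta^t(s))\,dx\,dt.$$
Pick a set $A\subset(0,1)$ of positive measure on which $n\geq c$. By (s4) and \eqref{D0},
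\begin{equation}
\label{D3}
\Delta:=\int_AJ(s)ds\leq C\Big[\E(0)+\gamma\X+\frac\varrho\gamma\Big],
\end{equation}
the last term accounting for $t<0$. By the continuity of translations, there is $s_0\in(0,1)$ such that
$|A\cap(A-s)|\geq|A|/2$ for $s\in(0,s_0]$. For such $s$, the identity $\eta^t(s)=\eta^t(s+r)-\eta^{t-s}(r)$ gives
$$J(s)\leq C\big[J(s+r)+J(r)\big].$$
Integrating over $r\in A\cap(A-s)$, we find $J(s)\leq C\Delta$. Splitting an arbitrary $s>0$ into $\lceil s/s_0\rceil$ equal steps,
we infer that $J(s)\leq C(1+s)^p\e^{\gamma s}\Delta$. The exponential bound on $m$ now yields
\begin{equation}
\label{D4}
\int_0^1J(s)ds+\int_0^\infty\theta\int_\Omega\Psi\leq C\Delta.
\end{equation}

\smallskip
\noindent
{\bf II.} By \eqref{PROD}, every $y\in L^\infty(\R^+;V)\cap W^{1,\infty}(\R^+;H)$ satisfies
\begin{equation}
\label{D5}
\int_0^\infty\theta\int_\Omega\Sigma[F]:\D y=\l v_0,y(0)\r+\int_0^\infty\big[\theta\l v,\partial_ty\r+\theta'\l v,y\r\big].
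\end{equation}
The choice $y=u$, together with \eqref{D1} and \eqref{D4}, leads to
\begin{equation}
\label{D6}
\X\leq C\Big[\int_0^\infty\theta\|v\|^2+\Delta+\gamma\X+\E(0)\Big].
\end{equation}
To estimate the velocity, set $u(t)=u_0$ for $t<0$, fix $\rho\in C_{\rm c}^\infty(0,1)$ of unit integral, and take
$$y(t)=\int_0^1\rho(s)[u(t)-u(t-s)]ds.$$
Then $y(0)=0$, and
$$\partial_ty(t)-v(t)=\int_0^1\rho'(s)[u(t)-u(t-s)]ds.$$
Using \eqref{D4} for $t>1$, and the bound $\E(t)\leq\E(0)$ for $t\leq1$,
$$\int_0^\infty\theta\Big[\|y\|^2+\|\partial_ty-v\|^2+\int_\Omega\Phi(\D y)\Big]\leq C\big[\Delta+\E(0)\big].$$
Hence \eqref{D2} and \eqref{D5} give, for every $\eps>0$,
\begin{equation}
\label{D7}
\int_0^\infty\theta\|v\|^2\leq\eps\X+C_\eps\big[\Delta+\E(0)\big].
\end{equation}

\smallskip
\noindent
{\bf III.} We insert \eqref{D7} into \eqref{D6}, with $\eps$ small, and then use \eqref{D3}. This gives
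$$\X\leq C\gamma\X+C\Big[\E(0)+\frac\varrho\gamma\Big].$$
We finally fix $\gamma$ with $C\gamma\leq\frac12$, and let $T\to\infty$, to obtain
$$\int_0^\infty\e^{\gamma t}\E(t)dt\leq\frac C\gamma\big[\E(0)+\varrho\big].$$
Since $\E(t)\leq\int_{t-1}^t\E$ for a.e.\ $t>1$, and $\E(t)\leq\E(0)$ for a.e.\ $t\leq1$, the theorem follows.
\qed

\end{document}
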